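\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
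\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Gr}{Gr}

\title[Scrollar invariants and syzygies over an arbitrary base]{Scrollar invariants and syzygies of covers over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a degree $d$ cover of $\PP^1$ by a smooth curve, in characteristic zero or larger than $d$, Vermeulen showed that the syzygy bundles of the Casnati--Ekedahl resolution have the same splitting types as the duals of certain components of the $S_d$-closure. We give a canonical isomorphism of bundles for every Gorenstein cover of every scheme, after dividing these components by the kernel of a natural pairing. The kernels vanish exactly when the fibres are curvilinear. In that case we describe the component of \emph{every} partition of $d$ in terms of the relative canonical embedding. We also write down the whole resolution from a single determinant. As applications, we solve two problems of Castryck, Vermeulen and Zhao on the exotic invariants of sextic covers, and prove a conjecture of Fisher and Radi\v{c}evi\'c on orders in \'etale algebras.
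\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article extends the main theorem of Vermeulen~\cite{Ver}, which builds on work by Castryck, Vermeulen and Zhao~\cite{CVZ}. We fix an integer $d\geq 4$. A \emph{cover} is a finite locally free morphism $\varphi: X\to Y$ of degree $d$ between arbitrary schemes. It is \emph{Gorenstein} if its fibres are, and \emph{curvilinear} if its geometric fibres are disjoint unions of schemes $\Spec k[x]/(x^e)$. \'Etale covers, covers between smooth curves and rings of integers of number fields are all curvilinear.

Put $A=\varphi_*\OO_X$ and $\EE=(A/\OO_Y)^\vee$, and let $\pi:\PP(\EE)=\Proj\Sym\EE\to Y$ be the projection. A Gorenstein cover has a \emph{relative canonical embedding} $X\hookrightarrow\PP(\EE)$, whose ideal sheaf $\II$ has the \emph{Casnati--Ekedahl resolution}
\begin{equation}\label{eq:CE}
0\to\pi^*\NN_{d-2}(-d)\to\pi^*\NN_{d-3}(-d+2)\to\cdots\to\pi^*\NN_1(-2)\to\II\to 0,
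\end{equation}
see~\cite{Sch,CE,LVW}. Here $\NN_{d-2}$ is a line bundle, and for $1\leq i\leq d-3$ the \emph{syzygy bundle} $\NN_i$, which occurs with the twist $-i-1$, has rank
\[
\beta_i=\frac{d}{i+1}(d-2-i)\binom{d-2}{i-1}.
\]

Suppose that $Y=\PP^1$ over a field of characteristic zero or larger than $d$, and that $X$ is a smooth geometrically integral curve. By decomposing the $S_d$-closure of Bhargava and Satriano~\cite{BS}, one attaches to each partition $\lambda\vdash d$ a multi-set of \emph{scrollar invariants} $e_{\lambda,j}$. The main theorem of~\cite{Ver} states that
\[
\NN_i\cong\bigoplus_j\OO_{\PP^1}(e_{\lambda^{(i)},j}),\qquad\text{where }\lambda^{(i)}=(d-i-1,2,1^{i-1}).
\]
The simply branched case is the main theorem of~\cite{CVZ}, and the case $d=4$ goes back to Casnati~\cite{Cas}. We remove all of these hypotheses on the cover and the base, and we treat the remaining partitions as well.

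\subsection{Main results}

In small characteristic the $S_d$-closure has no isotypic decomposition. We therefore define its \emph{$\lambda$-component} as
\[
G_\lambda=\bW_\lambda(A)\otimes_{\Gamma^dA}\OO_Y,
\]
where $\bW_\lambda$ is the Weyl functor and $\Gamma^dA=(A^{\otimes d})^{S_d}\to\OO_Y$ is the norm homomorphism. In the setting of~\cite{Ver} this is $\bigoplus_j\OO_{\PP^1}(-e_{\lambda,j})$, see Section~\ref{sec:closure}. Let $\lambda^*$ be the transpose of $\lambda$. The determinant
\begin{equation}\label{eq:Delta}
\Delta_\lambda(a_1,a_2,\ldots;\,b_1,b_2,\ldots)=\bigwedge_{(i,j)\in\lambda}a_ib_j\qquad(a_i,b_j\in A),
\end{equation}
taken over the cells of the Young diagram, defines a pairing $G_\lambda\times G_{\lambda^*}\to\det A$. We write $\Gb_\lambda$ for the quotient of $G_\lambda$ by the kernel of this pairing. Neither definition involves syzygies.

\begin{theorem}\label{thm:main}
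Let $\varphi:X\to Y$ be a Gorenstein cover of an arbitrary scheme $Y$. For $1\leq i\leq d-3$ the sheaf $\Gb_{\lambda^{(i)}}$ is locally free, its formation commutes with base change, and there is a canonical isomorphism
\[
\NN_i\cong\Gb_{\lambda^{(i)}}^{\,\vee}.
\]
Moreover:
\begin{enumerate}
\item $\Gb_{\lambda^{(i)}}=G_{\lambda^{(i)}}$ for all $i$ if and only if $\varphi$ is curvilinear;
\item if $Y$ is integral and the generic fibre is curvilinear, then $\Gb_{\lambda^{(i)}}$ is the quotient of $G_{\lambda^{(i)}}$ by its torsion.
\end{enumerate}
\end{theorem}

The Gorenstein condition is the one under which~\eqref{eq:CE} is defined, so no extra hypothesis remains. For a cover of $\PP^1$ over any field, define the scrollar invariants of $\lambda$ as the splitting type of $G_\lambda^\vee$. Then the statement of~\cite{Ver} holds for all smooth curves in every characteristic, even if $\varphi$ is wildly ramified or inseparable. It also holds for all generically \'etale covers by Gorenstein curves.

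The differentials can be described too, and the description makes sense without the Gorenstein condition. Consider the polynomial
\begin{equation}\label{eq:delta}
\delta(v,w_1,\ldots,w_{d-4},b)=1\wedge v\wedge w_1\wedge\cdots\wedge w_{d-4}\wedge b\wedge vb,
\end{equation}
with arguments in $A/\OO_Y$ and values in $\det A$. For $1\leq i\leq d-3$, expand $\delta$ in $w_i,\ldots,w_{d-4},b$, and let $\DD_i$ be the sheaf spanned by the coefficients. Its sections are polynomials $F(v,w_1,\ldots,w_{i-1})$.

\begin{theorem}\label{thm:complex}
For every cover, substituting the tautological point of $\PP(\EE)$ for the last variable defines a complex
\begin{equation}\label{eq:complex}
0\to\pi^*(\det\EE)(-d)\xrightarrow{\ \delta\ }\pi^*\DD_{d-3}(-d+2)\to\cdots\to\pi^*\DD_1(-2)\to\OO_{\PP(\EE)}.
\end{equation}
If the cover is Gorenstein, then $\DD_i=\Gb_{\lambda^{(i)}}^{\,\vee}$ and~\eqref{eq:complex} is the Casnati--Ekedahl resolution of $\OO_X$.
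\end{theorem}

In~\cite{CVZ,Ver} a geometric meaning is given only to the invariants of hooks and of the $\lambda^{(i)}$. The next result gives one to every partition. We write $\Omega=\Omega_{\PP(\EE)/Y}$, and $\bS_\mu$ for the Schur functor.

\begin{theorem}\label{thm:all}
Let $\lambda=(\lambda_1,\ldots,\lambda_r)\neq(d)$ be a partition of $d$. For every curvilinear cover, $G_\lambda$ is locally free and there is a canonical isomorphism
\begin{equation}\label{eq:all}
G_\lambda^\vee\cong\pi_*\Bigl(\II^{\lambda_2-1}\otimes\bS_{(\lambda_3,\ldots,\lambda_r)}\bigl(\Omega(1)\bigr)\otimes\OO(\lambda_2)\Bigr).
\end{equation}
If $Y$ is integral and only the generic fibre is assumed curvilinear, then~\eqref{eq:all} holds with $\II^{\lambda_2-1}$ replaced by the ideal of sections that lie in $\II^{\lambda_2-1}$ over the generic point. No replacement is needed if $\varphi$ is a local complete intersection.
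\end{theorem}

For example, $G_{(d-m,m)}^\vee$ is the bundle of forms of degree $m$ vanishing to order $m-1$ along $X$. The second part of the theorem applies to generically \'etale covers of $\PP^1$ by curves with arbitrary singularities. One might hope that $\Gb_\lambda$ is a bundle of the expected rank for all $\lambda$ and all Gorenstein covers. This is false, and the partitions in Theorem~\ref{thm:main} are exactly the nontrivial ones for which it holds. Let $V_\lambda$ denote the Specht module.

\begin{proposition}\label{prop:sharp}
The sheaf $\Gb_\lambda$ is locally free of rank $\dim V_\lambda$ for every Gorenstein cover if and only if $\lambda$ is a hook or one of the $\lambda^{(i)}$.
\end{proposition}

We give two applications. For $d=6$ the scrollar invariants of $(2^3)$ are called \emph{exotic}. Problem~39 of~\cite{CVZ} asks for an interpretation of them directly in terms of $\varphi$. By Theorem~\ref{thm:all} they are the splitting type of $\pi_*(\II\otimes\Sym^2\Omega\otimes\OO(4))$. Problem~40 of~\cite{CVZ} asks for examples of the following kind.

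\begin{corollary}\label{cor:exotic}
Over an algebraically closed field of characteristic zero, for every $g\geq7$ with $g\equiv1\bmod 6$ there are two simply branched sextic covers of $\PP^1$ of genus $g$ with isomorphic bundles $\EE,\NN_1,\NN_2,\NN_3$ and different exotic invariants.
\end{corollary}

Fisher and Radi\v{c}evi\'c~\cite{FR} attach a ring of rank $d$ over $\ZZ$ to any minimal free resolution, with integer coefficients, of $d$ points in general position in $\PP^{d-2}_\QQ$. They conjecture in~\cite[Rem.\,3.2]{FR} that all orders arise in this way, which was known for $d\leq5$.

\begin{corollary}\label{cor:orders}
Every order in an \'etale $\QQ$-algebra of degree $d$ is the ring attached to such a resolution.
\end{corollary}

\subsection{Main differences with earlier work}

The proofs in~\cite{CVZ,Ver} build a resolution over the function field and then compare lattices by means of a formula for $\sum_je_{\lambda,j}$. This uses semisimplicity, tame ramification and the splitting of bundles on $\PP^1$. We instead realize $G_\lambda^\vee$ and $\NN_i$ inside the same module of polynomials. The determinant~\eqref{eq:Delta} lies in both, and everything reduces to computing its rank.

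Several ingredients have precedents. For $d$ reduced points, the occurrence of the Specht modules $V_{\lambda^{(i)}}$ in the resolution is known from~\cite{Wil,BGS,SY}, and the linear systems attached to two-row partitions are classical, see~\cite{Kum}. For $d=4$, the expression $1\wedge v\wedge b\wedge vb$ underlies Bhargava's cubic resolvent rings~\cite{Bha}. For general $d$, Fisher and Radi\v{c}evi\'c~\cite{FR} recover the multiplication table of an \'etale algebra from products of the differentials, and Theorem~\ref{thm:complex} goes in the opposite direction. For $a_i=x^{i-1}$ and $b_j=y^{j-1}$, the determinant~\eqref{eq:Delta} is that of Garsia and Haiman~\cite{GH}. The idea of dividing by the kernel of such a pairing comes from Haiman's work~\cite{Hai}. In characteristic zero, the rank of $G_\lambda$ for a curvilinear cover also follows from~\cite{BS} or from Kostant's theorem~\cite{Kos}.

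\subsection{Contents}

Section~\ref{sec:prelims} collects the preliminaries. Section~\ref{sec:components} studies $G_\lambda$ and the pairing $\Delta_\lambda$. Section~\ref{sec:syzygies} proves Theorems~\ref{thm:main}--\ref{thm:all} and Proposition~\ref{prop:sharp}. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:prelims}

Our constructions are local on $Y$, so until Section~\ref{sec:applications} we take $Y=\Spec B$. We put $E=A/B$ and $\omega=A^\vee$. Thus $\EE=E^\vee\subset\omega$ and $\det A=(\det\EE)^{-1}$. For a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$ we write $\bar\lambda=(\lambda_2,\ldots,\lambda_r)$.

\subsection{Representation theory}

Let $M$ be a locally free $B$-module of finite rank. A \emph{polynomial} in $v_1,\ldots,v_r\in M$ is an element of $\Sym(M^\vee)^{\otimes r}$. Identities between polynomials are meant coefficientwise. The \emph{Schur module} $\bS_\lambda(M^\vee)$ consists of the polynomials that are homogeneous of degree $\lambda_j$ in $v_j$ and unchanged by the substitutions $v_j\mapsto v_j+\tau v_i$ for $i<j$, where $\tau$ is an indeterminate. The \emph{Weyl module} is $\bW_\lambda(M)=\bS_\lambda(M^\vee)^\vee$.

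For $\lambda\vdash d$, fix a tableau of shape $\lambda$ with row group $\mathsf R$ and column group $\mathsf C$, and put $\kappa=\sum_{\sigma\in\mathsf C}\sgn(\sigma)\sigma$. The following facts hold over any ring~\cite{DEP,ABW}.
\begin{enumerate}
\item[(R1)] $\bS_\lambda(M^\vee)$ is a direct summand of $\bigotimes_j\Sym^{\lambda_j}M^\vee$ and commutes with base change. If $M$ is free, it is spanned by the products $\prod_jD_j$, where $D_j$ is a maximal minor of the coordinate matrix of $v_1,\ldots,v_{\lambda_j^*}$. The products indexed by semistandard tableaux form a basis.
\item[(R2)] $\bW_\lambda(M)\cong\kappa\,(M^{\otimes d})^{\mathsf R}\subset\kappa\,M^{\otimes d}\cong\bigotimes_j\bigwedge^{\lambda_j^*}M$.
\item[(R3)] The quotient $\kappa M^{\otimes d}/\bW_\lambda(M)$ has a finite filtration by polynomial subfunctors, whose graded pieces are of the form $\bW_\nu(M)$ with $\nu$ strictly below $\lambda$ in the dominance order.
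\end{enumerate}
For (R3), take a weight space in the Cauchy filtration of $\bigwedge^d(M^\vee\otimes N)$ from~\cite[\S III.2]{ABW} and dualize. By passing to direct limits, (R2) and (R3) extend to free modules of infinite rank.

\subsection{The $S_d$-closure}\label{sec:closure}

The ring $\Gamma^dA=(A^{\otimes d})^{S_d}$ is spanned by the coefficients of the polynomial $u\mapsto u^{\otimes d}$. It acts on $\bigwedge^dA$ through a homomorphism $\Gamma^dA\to B$, which sends $u^{\otimes d}$ to the norm $\Nm(u)$, see~\cite{Fer}. The $S_d$-closure is
\[
G(A/B)=A^{\otimes d}\otimes_{\Gamma^dA}B,
\]
see~\cite[Thm.\,10]{BS} and~\cite{Bie}. By (R2), $\bW_\lambda(A)$ is a $\Gamma^dA$-submodule of $A^{\otimes d}$. So $G_\lambda=\bW_\lambda(A)\otimes_{\Gamma^dA}B$ is defined. It is finitely presented and commutes with base change.

If $d!$ is invertible in $B$, then $\bW_\lambda(A)$ is the image of $A^{\otimes d}$ under the Young symmetrizer, which is a unit times an idempotent. Hence $G_\lambda$ is the image of $G(A/B)$ under the Young symmetrizer, and the $\lambda$-isotypic component of $G(A/B)$ is $G_\lambda^{\oplus\dim V_\lambda}$. In the setting of~\cite{Ver} this says that $G_\lambda\cong\bigoplus_j\OO_{\PP^1}(-e_{\lambda,j})$.

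\subsection{The Casnati--Ekedahl resolution}

Let $A$ be Gorenstein, so that $\omega$ is an invertible $A$-module. We use the structure theorem~\cite[Thm.\,2.1]{CE}, for which~\cite[\S3]{LVW} treats an arbitrary base. It states that $\EE$ generates $\omega$, that the resulting map $\iota:X\to\PP(\EE)$ is a closed embedding, and that there is an essentially unique resolution~\eqref{eq:CE} which on each geometric fibre comes from the minimal graded free resolution of the homogeneous ideal. We view $\PP(\EE)$ as the bundle of lines in $E$.

\begin{lemma}\label{lem:points}
Let $R$ be a $B$-algebra. The $R$-points of $X$ correspond to the rank one direct summands $\ell\subset A\otimes R$ that are ideals. Such an $\ell$ maps isomorphically onto the line in $E\otimes R$ given by $\iota$.
\end{lemma}

\begin{proof}
By duality, these $\ell$ correspond to the $A\otimes R$-module quotients of $\omega\otimes R$ that are invertible over $R$. The algebra $A$ acts on such a quotient through a homomorphism $x:A\to R$. Since $\omega$ is invertible, the quotient is then $\omega\otimes_{A,x}R$. The point $\iota(x)$ is by definition the surjection from $\EE\otimes R$ onto this module.
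\end{proof}

For $\lambda\neq(d)$, let $\cP_\lambda$ be the right hand side of~\eqref{eq:all}. The bundle $\Omega(1)$ is dual to $\pi^*E/\OO(-1)$. So $\cP_\lambda$ is the module of those $F(a_2,\ldots,a_r)\in\bS_{\bar\lambda}(\EE)$ whose coefficients with respect to $a_3,\ldots,a_r$, which are forms in $a_2$, are sections of $\II^{\lambda_2-1}(\lambda_2)$. The next lemma is the usual description of linear syzygies.

\begin{lemma}\label{lem:koszul}
For $\lambda=\lambda^{(i)}$ we have $\cP_\lambda\cong\NN_i$, compatibly with base change. In particular $\cP_\lambda$ is a direct summand of $\bS_{\bar\lambda}(\EE)$ of rank $\beta_i$.
\end{lemma}

\begin{proof}
Here $\cP_\lambda=\pi_*(\II\otimes\Omega^{i-1}(i+1))$. Tensor~\eqref{eq:CE} with $\Omega^{i-1}(i+1)$. The terms become $\pi^*\NN_j\otimes\Omega^{i-1}(i-j)$ for $j\leq d-3$, and $\pi^*\NN_{d-2}\otimes\Omega^{i-1}(i+1-d)$. Bott's formula for $\Omega^p(t)$, valid over any base, gives $R\pi_*\Omega^{i-1}(t)=0$ for $i+1-d\leq t\leq i-1$ with $t\neq0$, and $R\pi_*\Omega^{i-1}=\OO_Y[1-i]$. So only the term $j=i$ contributes, and $\cP_\lambda\cong\NN_i$. As $X$ is flat over $Y$, the resolution and this computation commute with base change. Hence $\cP_\lambda\to\bS_{\bar\lambda}(\EE)$ is injective on every fibre.
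\end{proof}

\section{Components of the $S_d$-closure}\label{sec:components}

In this section $A$ need not be Gorenstein.

\subsection{Components as polynomials}

An element of $G_\lambda^\vee$ is a linear form on $\bW_\lambda(A)$ on which $u^{\otimes d}$ acts as $\Nm(u)$. In other words, it is a polynomial $\widetilde F\in\bS_\lambda(\omega)$ such that
\begin{equation}\label{eq:semi}
\widetilde F(ua_1,\ldots,ua_r)=\Nm(u)\,\widetilde F(a_1,\ldots,a_r).
\end{equation}
Note that the polynomial $\Nm(u)$ is a non-zero-divisor, since $\Nm(1)=1$.

\begin{lemma}\label{lem:poly}
Setting $a_1=1$ identifies $G_\lambda^\vee$ with the module of those $F\in\bS_{\bar\lambda}(\EE)$ for which
\begin{equation}\label{eq:tilde}
\widetilde F(u,a_2,\ldots,a_r)=\Nm(u)\,F(u^{-1}a_2,\ldots,u^{-1}a_r)
\end{equation}
is a polynomial. This inclusion is dual to a surjection $\bW_{\bar\lambda}(E)\to G_\lambda$.
\end{lemma}

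\begin{proof}
For $\widetilde F\in\bS_\lambda(\omega)$, the polynomial $F=\widetilde F(1,a_2,\ldots,a_r)$ depends only on the classes of the $a_j$ in $E$, and lies in $\bS_{\bar\lambda}(\EE)$. If~\eqref{eq:semi} holds, then $\widetilde F$ is recovered from $F$ by~\eqref{eq:tilde}. Conversely, for any $F\in\bS_{\bar\lambda}(\EE)$ the right hand side of~\eqref{eq:tilde} has degree $d-|\bar\lambda|=\lambda_1$ in $u$, has the invariance required in $\bS_\lambda(\omega)$, and satisfies~\eqref{eq:semi}. This proves the first claim.

The transpose of $\widetilde F\mapsto F$ gives a map $\bW_{\bar\lambda}(E)\to\bW_\lambda(A)\to G_\lambda$. By the first claim its dual is injective over every residue field, so it is surjective by Nakayama's lemma.
\end{proof}

\subsection{The determinant pairing}

The polynomial $\Delta_\lambda$ of~\eqref{eq:Delta} has degree $\lambda_i$ in $a_i$ and degree $\lambda_j^*$ in $b_j$. For $i<i'$ we have $\lambda_{i'}\leq\lambda_i$, so the substitution $a_{i'}\mapsto a_{i'}+\tau a_i$ amounts to column operations and leaves $\Delta_\lambda$ unchanged. The same holds for the $b_j$. Multiplying all $a_i$, or all $b_j$, by $u$ multiplies $\Delta_\lambda$ by $\Nm(u)$. Hence $\Delta_\lambda$ is a pairing $G_\lambda\times G_{\lambda^*}\to\det A$.

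Let $\DD_\lambda$ be the image of the induced map
\[
G_{\lambda^*}\otimes\det\EE\longrightarrow G_\lambda^\vee\subset\bS_{\bar\lambda}(\EE).
\]
By Lemma~\ref{lem:poly} it is spanned by the coefficients of $\Delta_\lambda(1,a_2,\ldots;1,b_2,\ldots)$ with respect to the $b_j$. For $\lambda=\lambda^{(i)}$ we have $\lambda^*=\lambda^{(d-2-i)}$ and
\[
\Delta_\lambda(1,v,w_1,\ldots,w_{i-1};\,1,b,w_i,\ldots,w_{d-4})=\pm\,\delta(v,w_1,\ldots,w_{d-4},b).
\]
So $\DD_{\lambda^{(i)}}$ is the module $\DD_i$ of the introduction.

\begin{lemma}[Hooks]\label{lem:hooks}
For $\lambda=(d-m,1^m)$ and any $A$ we have $G_\lambda=\Gb_\lambda\cong\bigwedge^mE$.
\end{lemma}

\begin{proof}
Pull $\Delta_\lambda$ back along the surjections of Lemma~\ref{lem:poly}. Up to sign this gives the wedge product $\bigwedge^mE\times\bigwedge^{d-1-m}E\to\det E$, which is perfect.
\end{proof}

\subsection{Duality for curvilinear covers}

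If $A$ is curvilinear, then its geometric fibres are monogenic. So the open subscheme of the total space of $A$ on which $1,x,\ldots,x^{d-1}$ is a basis surjects onto $Y$. Hence $A$ becomes monogenic after a faithfully flat base change.

\begin{proposition}\label{prop:duality}
If $A$ is curvilinear, then for every $\lambda$ the module $G_\lambda$ is locally free of rank $\dim V_\lambda$ and $\Delta_\lambda$ is a perfect pairing. In particular $\Gb_\lambda=G_\lambda$, $\DD_\lambda=G_\lambda^\vee$ and $G_{\lambda^*}\cong G_\lambda^\vee\otimes\det A$.
\end{proposition}

\begin{proof}
\emph{Step 1: $A=k^d$ for a field $k$.} Condition~\eqref{eq:semi} cuts out the weight space of weight $(1^d)$ in $\bS_\lambda(\omega)$. By (R1) this space is spanned by the products of minors that use each of the $d$ coordinates once, and it has a basis indexed by standard tableaux. Laplace expansion along the columns of $\lambda$ gives
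\[
\Delta_\lambda=\sum_{P_1\sqcup P_2\sqcup\cdots=\{1,\ldots,d\}}\pm\prod_j\Bigl(\det\bigl(a_i(p)\bigr)_{i\leq\lambda_j^*,\,p\in P_j}\ \prod_{p\in P_j}b_j(p)\Bigr),
\]
where $\#P_j=\lambda_j^*$. So each of these products is, up to sign, a coefficient of $\Delta_\lambda$. As $\dim V_\lambda=\dim V_{\lambda^*}$, the proposition holds in this case.

\emph{Step 2: a freeness statement.} Let
\[
\Lambda=\Gamma^d(\ZZ[x])=\ZZ[x_1,\ldots,x_d]^{S_d}=\ZZ[s_1,\ldots,s_d],
\]
with $s_j$ the elementary symmetric polynomials. We claim that $\bW_\lambda(\ZZ[x])$ is a graded free $\Lambda$-module. The module $\kappa\,\ZZ[x_1,\ldots,x_d]$ is generated over $\ZZ[x_1,\ldots,x_d]^{\mathsf C}$ by a product of Vandermonde determinants, so it is free of finite rank over $\Lambda$. The filtration in (R3) and the identifications of its graded pieces are $\Lambda$-linear, because they are compatible with $u^{\otimes d}$ after any base change. By induction on the dominance order, the quotient $\kappa\,\ZZ[x_1,\ldots,x_d]/\bW_\lambda(\ZZ[x])$ is projective. So $\bW_\lambda(\ZZ[x])$ is a finitely generated graded projective $\Lambda$-module, and is therefore graded free.

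Its Hilbert series is the specialization of the Schur function at $1,q,q^2,\ldots$, which by~\cite[Prop.\,7.19.11]{Sta} equals
\[
\frac{\sum_Tq^{\maj T}}{(1-q)\cdots(1-q^d)}.
\]
Here $T$ runs over the standard tableaux of shape $\lambda$, and $\maj T$ is the sum of those $j$ for which $j+1$ lies in a lower row of $T$ than $j$. So there is a basis with one element of degree $\maj T$ for each $T$.

\emph{Step 3: the general case.} By descent and base change we may assume that $B=\Lambda$ and $A=\Lambda[x]/(x^d-s_1x^{d-1}+\cdots\pm s_d)$. The composite
\[
\Lambda=\Gamma^d(\ZZ[x])\to\Gamma^dA\to B=\Lambda
\]
is the identity. So $\ZZ[x]\to A$ induces a $\Lambda$-linear surjection $\bW_\lambda(\ZZ[x])\to G_\lambda$. The source is free of rank $\dim V_\lambda$, and the target has the same generic rank by Step 1. Hence this map is an isomorphism.

Consider the matrix of $\Delta_\lambda$ in the bases of Step 2 and the basis $1\wedge x\wedge\cdots\wedge x^{d-1}$ of $\det A$. Its $(T,T')$ entry is homogeneous of degree $\maj T+\maj T'-\binom d2$. Since $\maj T+\maj T^*=\binom d2$ for the transposed tableau $T^*$, its determinant has degree $0$ and so is an integer. Specializing to a split algebra over $\overline{\mathbf F}_p$ and using Step 1, we see that no prime $p$ divides this integer.
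\end{proof}

\section{Scrollar syzygies}\label{sec:syzygies}

\subsection{The determinant vanishes along the cover}

\begin{lemma}\label{lem:vanish}
If $A$ is Gorenstein and $\lambda\neq(d)$, then $\DD_\lambda\subset\cP_\lambda$.
\end{lemma}

\begin{proof}
Let $\Spec R\subset\PP(\EE)$ be an affine open on which the tautological line has a generator $\bar v\in E\otimes R$, and let $I\subset R$ be the ideal of $X$. By Lemma~\ref{lem:points} we can lift $\bar v$ to $v\in A\otimes R$ such that $v$ spans an ideal modulo $I$. Then for any $b$, also with indeterminate coordinates, $vb$ is congruent modulo $I$ to a scalar multiple of $v$. The determinant $\Delta_\lambda(1,v,a_3,\ldots;1,b_2,\ldots)$ has the $\lambda_2$ columns $v,vb_2,\ldots,vb_{\lambda_2}$. After subtracting multiples of the first from the others, $\lambda_2-1$ of them have all their entries in $I$. So all coefficients of the determinant lie in $I^{\lambda_2-1}$.
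\end{proof}

\subsection{The syzygy bundles}

The following is the key step.

\begin{proposition}\label{prop:span}
If $A$ is Gorenstein, then $\DD_i=\cP_{\lambda^{(i)}}$ for $1\leq i\leq d-3$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda^{(i)}$. By Lemma~\ref{lem:vanish} we have a map $G_{\lambda^*}\otimes\det\EE\to\cP_\lambda$ with image $\DD_i$. By Lemma~\ref{lem:koszul} and Nakayama's lemma, it suffices to show that $\dim\DD_i\geq\beta_i$ when $B=k$ is an algebraically closed field.

Choose $\phi\in\EE$ whose hyperplane misses $X$. Then $\phi$ generates $\omega$, so the bilinear form $\phi(aa')$ on $A$ is nondegenerate. The orthogonal complement of $1$ is $\ker\phi$, and it contains $1$. We obtain a nondegenerate bilinear form $q$ on $V=\ker\phi/k$, a space of dimension $n=d-2$.

Restrict all arguments of $\delta$ to $V$. The first $d-1$ factors in~\eqref{eq:delta} then lie in the hyperplane $\ker\phi$. So, up to a nonzero constant,
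\[
\delta(v,w_1,\ldots,w_{d-4},b)=(v\wedge w_1\wedge\cdots\wedge w_{d-4}\wedge b)\cdot q(v,b)\in\textstyle\bigwedge^nV.
\]
Let $U_j\subset\bigwedge^jV\otimes V$ be the span of the tensors $(v_1\wedge\cdots\wedge v_j)\otimes v_1$. The quotient by $U_j$ is $\bigwedge^{j+1}V$, so $U_j$ has codimension $\binom n{j+1}$. The wedge product and $q$ give a perfect pairing between $\bigwedge^iV\otimes V$ and $\bigwedge^{n-i}V\otimes V$. By the displayed formula, $\dim\DD_i$ is at least the rank of its restriction to $U_i\times U_{n-i}$. This rank is at least
\[
n\binom ni-\binom n{i+1}-\binom n{i-1}=\frac{(n+2)(n-i)}{i+1}\binom n{i-1}=\beta_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:converse}
Let $A$ be a Gorenstein algebra over an algebraically closed field that is not curvilinear. Then $\dim G_{(d-2,2)}>\beta_1$.
\end{lemma}

\begin{proof}
Call a quadric $F\in\Sym^2\omega$ \emph{good} if $\Nm(u)F(u^{-1}a)$ is a polynomial. By Lemma~\ref{lem:poly}, $G_{(d-2,2)}^\vee$ consists of the good quadrics in $\Sym^2\EE$. The kernel of $\Sym^2\omega\to\omega\otimes_A\omega$ is spanned by the quadrics
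\[
a\mapsto\psi(ca)\psi'(a)-\psi(a)\psi'(ca)\qquad(\psi,\psi'\in\omega,\ c\in A).
\]
These are good, because $\Nm(u)\bigwedge^2u^{-1}$ is polynomial in $u$ by Jacobi's identity for the minors of an inverse matrix. The map $\Sym^2\EE\to\omega\otimes_A\omega$ has a kernel of dimension $\beta_1=\binom d2-d$, so it is surjective. It therefore suffices to find a good quadric in $\Sym^2\omega$ with nonzero image in $\omega\otimes_A\omega$.

Let $A_0$ be a local factor of $A$, of length $m$, whose maximal ideal $\mathfrak m$ is not principal. Then $\mathfrak m^{m-1}=0$. Let $\varepsilon\in A_0^\vee\subset\omega$ be the residue map and let $\phi$ generate $A_0^\vee$. The quadric $\varepsilon\phi$ has nonzero image. By the geometric series, $\phi(u^{-1}a)$ has denominator $\varepsilon(u)^{m-1}$. Moreover $\varepsilon(u^{-1}a)=\varepsilon(a)/\varepsilon(u)$, and $\varepsilon(u)^m$ divides $\Nm(u)$. So $\varepsilon\phi$ is good.
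\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\lambda^{(i)}$. By Lemma~\ref{lem:koszul} and Proposition~\ref{prop:span}, $\DD_\lambda\cong\NN_i$ and $\DD_{\lambda^*}\cong\NN_{d-2-i}$ are direct summands of the ambient Schur modules, and commute with base change. Hence $\Delta_\lambda$ lies in $\DD_\lambda\otimes\DD_{\lambda^*}\otimes\det A$. Its coefficients span both factors, so it is a perfect pairing on $\DD_\lambda^\vee\times\DD_{\lambda^*}^\vee$.

It follows that $\DD_\lambda^\vee$ is the quotient of $\bW_{\bar\lambda}(E)$ by the kernel of $\Delta_\lambda$. By Lemma~\ref{lem:poly} this quotient is also $\Gb_\lambda$. Thus
\[
\Gb_\lambda=\DD_\lambda^\vee\cong\NN_i^\vee,
\]
which proves the first assertion.

Part (1) follows from Proposition~\ref{prop:duality} in one direction, and from Lemma~\ref{lem:converse} applied to the geometric fibres in the other. In part (2), the kernel of $G_\lambda\to\Gb_\lambda$ vanishes at the generic point by Proposition~\ref{prop:duality}, and $\Gb_\lambda$ is torsion free.
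\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Hooks are covered by Lemma~\ref{lem:hooks}, and the $\lambda^{(i)}$ by Theorem~\ref{thm:main}. Any other $\lambda$ has at least two cells outside its first row and column. Take the graded Gorenstein algebra $A=k\oplus V\oplus k$ given by a nondegenerate symmetric form on a space $V$ of dimension $d-2$. Its maximal ideal $\mathfrak m$ satisfies $\dim\mathfrak m^2=1$. To compute $\Delta_\lambda(1,a_2,\ldots;1,b_2,\ldots)$ we may take all $a_i,b_j$ with $i,j\geq2$ in $\mathfrak m$. Then two columns lie in $\mathfrak m^2$. So $\Delta_\lambda=0$ and $\Gb_\lambda=0$.
\end{proof}

\subsection{The differentials}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $z$ be the tautological section of $\pi^*E(1)$. For $F\in\DD_i$ put
\[
\partial_1F=F(z),\qquad\partial_iF=F(v,w_1,\ldots,w_{i-2},z)\quad(2\leq i\leq d-3),
\]
and let $\partial_{d-2}$ be given by $\delta(v,w_1,\ldots,w_{d-4},z)$. By the definition of the $\DD_i$, these are maps $\DD_1\to\Sym^2\EE$, $\DD_i\to\DD_{i-1}\otimes\EE$ and $\det\EE\to\DD_{d-3}\otimes\Sym^2\EE$. Consecutive maps compose to zero because $\delta$ vanishes when two of its arguments coincide.

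Now let $A$ be Gorenstein. We saw that $\DD_i=\Gb_{\lambda^{(i)}}^{\,\vee}$ is locally free of rank $\beta_i$ and commutes with base change, and that $\partial_1$ lands in $\II$. So~\eqref{eq:complex}, followed by $\OO_{\PP(\EE)}\to\OO_X$, is a bounded complex of finitely presented sheaves that are flat over $Y$. It suffices to show that over an algebraically closed field it gives the minimal graded free resolution over $\Sym\EE$, whose Betti numbers are known from~\eqref{eq:CE}.

The space $\DD_1$ consists of all quadrics through $X$, so $\partial_1$ is the first step. Suppose that $\partial_1,\ldots,\partial_i$ are the first $i$ steps, with $i<d-3$. Then $\ker\partial_i$ is generated by its part of degree $i+2$, which has dimension $\beta_{i+1}$. The map $\partial_{i+1}$ embeds $\DD_{i+1}$ in this part, so it is the next step. Finally, $\ker\partial_{d-3}$ is free on one generator of degree $d$, and $\delta$ is a nonzero element of that degree.
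\end{proof}

\subsection{All partitions}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $A$ be curvilinear. By Proposition~\ref{prop:duality} and Lemma~\ref{lem:vanish}, $G_\lambda$ is locally free and $G_\lambda^\vee=\DD_\lambda\subset\cP_\lambda$. For the converse we may assume, after a flat base change, that $A$ has basis $1,x,\ldots,x^{d-1}$. Let $F\in\cP_\lambda$. By Lemma~\ref{lem:poly} we must show that the expression $\widetilde F$ in~\eqref{eq:tilde} is a polynomial.

Let $R$ be the polynomial ring over $B$ in the coordinates of $u,a_2,\ldots,a_r$, and put
\[
N=\Nm(u),\qquad h=\det(a_2,u,ux,\ldots,ux^{d-2}).
\]
Over a geometric point of $Y$, the form $N$ is a product of linear forms $u(\alpha)$, where $\alpha$ runs over the roots of the minimal polynomial of $x$. None of them divides $h$, as one sees by taking $u=x-\alpha$ and $a_2=1$. So $N,h$ is a regular sequence on every fibre, and hence in $R$ by~\cite[11.3.8]{EGA}. Since $\widetilde F\in R[N^{-1}]$, it is enough to prove that $\widetilde F\in R'=R[h^{-1}]$.

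Put $A'=A\otimes R'$. Then $A'=R'a_2+uA'$, and so
\begin{equation}\label{eq:cyclic}
u^{-1}A'=A'+R'\,p/N,\qquad\text{where }p=Nu^{-1}a_2\in A'.
\end{equation}
At a point where $N$ vanishes, multiplication by $u$ has corank one. Its adjugate $Nu^{-1}$ then has kernel $uA'$, which does not contain $a_2$. So $p$ is nonzero at such a point, and $p$ spans a rank one direct summand of $A'/NA'$. This summand is an ideal, since~\eqref{eq:cyclic} gives $A'p\subset R'p+NA'$.

By Lemma~\ref{lem:points}, in a neighbourhood of the locus $N=0$ the class of $p$ defines a morphism to $\PP(\EE)$ which pulls $\II$ back into the ideal $(N)$. As $F\in\cP_\lambda$, we get
\[
F(p,w_3,\ldots,w_r)\in N^{\lambda_2-1}R'\qquad\text{for all }w_j\in A'.
\]
Use~\eqref{eq:cyclic} to write $u^{-1}a_j=w_j+t_j\,p/N$ with $w_j\in A'$ and $t_j\in R'$. By the invariance and homogeneity of $F$,
\[
\widetilde F=N\cdot F(p/N,w_3,\ldots,w_r)=N^{1-\lambda_2}F(p,w_3,\ldots,w_r)\in R'.
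\]
This proves~\eqref{eq:all} for curvilinear covers.

Now let $Y$ be integral, with curvilinear generic fibre. By Lemma~\ref{lem:poly}, $G_\lambda^\vee$ is the annihilator in $\bS_{\bar\lambda}(\EE)$ of the kernel of $\bW_{\bar\lambda}(E)\to G_\lambda$. So a section of $\bS_{\bar\lambda}(\EE)$ lies in $G_\lambda^\vee$ if and only if it does so at the generic point, where the first part applies. This gives the second assertion.

If $\varphi$ is a local complete intersection, then each $\II^j/\II^{j+1}$ is locally free over $\OO_X$. Hence $\OO_{\PP(\EE)}/\II^{\lambda_2-1}$ is torsion free over $Y$, which gives the last assertion.
\end{proof}

\section{Examples and applications}\label{sec:applications}

\subsection{Separable covers in small characteristic}

Let $B$ be a domain and let $A$ be generically \'etale. Let $L$ be the $S_d$-closure of the generic fibre, and let $\OO_{\mathsf R}\subset L^{\mathsf R}$ be the image of $(A^{\otimes d})^{\mathsf R}$. By (R2) there is a map $G_\lambda\to L$ with image $\kappa\,\OO_{\mathsf R}$. For a split algebra the map $G_\lambda\to G(A/B)$ is an inclusion of weight spaces, so the kernel of $G_\lambda\to L$ is the torsion. For Gorenstein $A$ and $\lambda=\lambda^{(i)}$, Theorem~\ref{thm:main} therefore reads
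\[
\NN_i^\vee\cong\kappa\,\OO_{\mathsf R}\subset L.
\]
Thus the syzygy bundles are obtained by antisymmetrizing an order in a resolvent algebra, whatever the ramification. For $B=\ZZ$ this confirms the number field analogue proposed in~\cite{Ver}.

\subsection{Orders in \'etale algebras}

Let $\phi_1,\ldots,\phi_{d-2}$ be the differentials of a minimal free resolution, with integer coefficients, of $d$ points in general position in $\PP^{d-2}_\QQ$. A \emph{shear} of a basis $1,\gamma_1,\ldots,\gamma_{d-1}$ of an algebra adds a scalar to each $\gamma_i$. The ring $A_\phi$ of~\cite[\S3]{FR} has integral structure constants $c_{ij}^k$. We need two facts about them.

First, by~\cite[Table~3.1]{FR}, with $\epsilon_i$ the standard basis vectors,
\begin{equation}\label{eq:FR}
c_{12}^3=\pm\,\phi_1(\epsilon_1)\,\phi_2(\epsilon_4)\cdots\phi_{d-3}(\epsilon_{d-1})\,\phi_{d-2}(\epsilon_2).
\end{equation}
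Second, suppose that the points are the relative canonical image of an \'etale algebra $K$, in the coordinates given by a basis $\gamma_1,\ldots,\gamma_{d-1}$ of $K/\QQ$. Then by~\cite[Thms.\,3.1 and 5.2]{FR} the structure constants of $K$ with $i,j,k\geq1$ agree with those of $A_\phi$ up to shear and a common rational factor.

\begin{proof}[Proof of Corollary~\ref{cor:orders}]
Let $A$ be an order in $K$. The $\ZZ$-modules $\DD_i$ are finitely generated and torsion free, hence free. So~\eqref{eq:complex} is given by matrices $\phi_i$ with integer coefficients. By the proof of Theorem~\ref{thm:complex}, over $\QQ$ it is a minimal free resolution of the points $\Spec K$. By construction
\[
\phi_1(v)\,\phi_2(w_1)\cdots\phi_{d-3}(w_{d-4})\,\phi_{d-2}(b)=\delta(v,w_1,\ldots,w_{d-4},b).
\]
Since $\delta$ is nonzero and homogeneous, and $\mathrm{SL}_{d-1}(\ZZ)$ is Zariski dense in $\mathrm{SL}_{d-1}$, we can choose a basis $1,\gamma_1,\ldots,\gamma_{d-1}$ of $A$ with $\delta(\gamma_1,\gamma_4,\ldots,\gamma_{d-1},\gamma_2)\neq0$. Up to sign, this number is the coefficient of $\gamma_3$ in $\gamma_1\gamma_2$. By~\eqref{eq:FR} it is also the constant $c_{12}^3$ of $A_\phi$, up to sign.

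This constant is invariant under shears, so the rational factor is $\pm1$. After changing the signs of the $\gamma_i$ if necessary, the structure constants of $A$ and $A_\phi$ differ by a shear. (The constants $c_{ij}^0$ are determined by the others through associativity.) Adding $\tau$ to $\gamma_i$ adds $\tau$ to $c_{ij}^j$ for $j\neq i$, so the shear is integral. Hence $A\cong A_\phi$.
\end{proof}

\subsection{Exotic invariants}

Let $d=6$ and let $k$ be algebraically closed of characteristic zero. By Proposition~\ref{prop:duality} the exotic invariants of a cover of genus $g$ are the numbers $g+5-e_{(3,3),j}$. By Theorem~\ref{thm:all}, $G_{(3,3)}^\vee$ is the bundle of cubics that are singular along the curve. For a simply branched cover it has degree $2(g+5)$, by the volume formula~\cite[Prop.\,30]{CVZ}. In this subsection $\OO(m)$ and twists by $m$ refer to $\PP^1$.

\begin{proposition}\label{prop:sextic}
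Let $0\to\cW^\vee\to\OO^9\to\cQ\to0$ be an exact sequence of vector bundles on $\PP^1$, with $\cQ$ of rank $5$ and degree $n\geq1$. Then there is a simply branched sextic cover $C\to\PP^1$ of genus $6n-5$ with
\[
\EE\cong\cQ(n),\qquad\NN_i\cong\OO\bigl((i+1)n\bigr)^{\beta_i},\qquad G_{(3,3)}^\vee\cong\OO(3n)\oplus\cW(2n).
\]
\end{proposition}

\begin{proof}
\emph{The curve.} Write $k^9=U\otimes U'$ with $\dim U=\dim U'=3$, and let $\Sigma=\PP(U)\times\PP(U')\subset\PP^8$ be the Segre variety of rank one matrices. It has degree $6$. The sequence defines a map from $\PP^1$ to the Grassmannian $\Gr$ of $4$-planes $\Pi\subset\PP^8$. The following closed subsets of $\Gr$ have codimension at least two.
\begin{enumerate}
\item[(a)] The $\Pi$ for which $\Pi\cap\Sigma$ is infinite or has at most four points. This set lies in the irreducible locus of $\Pi$ that are not transversal to $\Sigma$. It is not all of this locus, as a simply tangent hyperplane to an elliptic curve section of $\Sigma$ shows.
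\item[(b)] The $\Pi$ on which the determinant vanishes identically. This set misses the complete family of all $\Pi$ through a fixed invertible matrix, whereas every divisor on $\Gr$ is ample.
\end{enumerate}
For general $\Pi$, the set $\Pi\cap\Sigma$ projects to six distinct points of $\PP(U)$, no three collinear. Indeed this is an open condition, and six general points of the plane arise from the $\Pi$ defined by their $3\times4$ Hilbert--Burch matrix.

Replace the map $\PP^1\to\Gr$ by a general $\mathrm{GL}_9$-translate and put $C=\PP(\cQ)\cap(\PP^1\times\Sigma)$. By Kleiman's theorem~\cite{Kle}, $C$ is a smooth curve, the map avoids (a) and (b), and the generic fibre has the property just described. So $\varphi:C\to\PP^1$ is a simply branched sextic cover.

\emph{The bundles $\EE$ and $\NN_i$.} The curve is the zero scheme of a section of $\cW\boxtimes\OO_\Sigma(1,1)$. So $\cL=\OO_\Sigma(1,0)|_C$ has degree $3n$, and adjunction gives
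\[
\omega_{C/\PP^1}\cong\OO_\Sigma(1,1)|_C\otimes\varphi^*\OO(n).
\]
This has degree $12n$, so $\varphi_*\omega_{C/\PP^1}$ has degree $6n$. The variety $\Sigma$ is arithmetically Cohen--Macaulay, with a minimal resolution having $9,16,9,1$ generators in degrees $2,3,4,6$, see~\cite{GN}. This resolution restricts to a resolution of $C$ in $\PP(\cQ)$, and to a minimal resolution of each fibre.

In particular $\cQ(n)$ is a subbundle of $\varphi_*\omega_{C/\PP^1}$, with quotient of rank one and degree zero. As $\cQ(n)$ is ample, $H^0(C,\OO_C)=\Hom(\varphi_*\omega_{C/\PP^1},\OO)$ is one-dimensional. So $C$ is connected of genus $6n-5$, the quotient map is a multiple of the trace, and $\cQ(n)=\EE$. The restricted resolution now gives the stated $\NN_i$.

\emph{The cubics.} The determinant lies in the square of the ideal sheaf of $\Sigma$. By (b) and Theorem~\ref{thm:all} it gives a subbundle $\OO(3n)\subset G_{(3,3)}^\vee$. The quotient has rank $4$ and degree $12n-3n=9n$. We identify it with $\cW(2n)$.

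By~\eqref{eq:semi}, a section $\widetilde F(a_1,a_2)$ of $G_{(3,3)}^\vee$ can be evaluated on two sections $\ell_1,\ell_2$ of $\varphi_*\cL$, with values in $\Nm\cL\cong\OO(3n)$. For $\ell_1,\ell_2\in U$ the result is a cubic form in the point $\ell_1=\ell_2=0$ of $\PP(U)$. This defines
\[
\rho:G_{(3,3)}^\vee\to\Sym^3U\otimes\OO(3n).
\]

The map $\rho$ kills the determinant. To see this, work on a general fibre and take general bases $\ell_i$ of $U$ and $\ell'_j$ of $U'$. The determinant is the cubic $a\mapsto\det\langle\ell_i\ell'_j,a\rangle$ on $A$, where $\ell_i\ell'_j\in\EE$. By~\eqref{eq:tilde} its value at $(\ell_1,\ell_2)$ is $\Nm(\ell_1)\det\langle\ell_i\ell_j',\ell_2/\ell_1\rangle$. The first row of this matrix has entries $\langle\ell_2\ell'_j,1\rangle=0$.

Next we find the image of $\rho$ on a general fibre. Let $p_1,\ldots,p_6\in\PP(U)$ be its points and $L_{ab}$ the line through $p_a$ and $p_b$. By Step 1 of the proof of Proposition~\ref{prop:duality}, the image is spanned by the cubics $L_{ab}L_{cd}L_{ef}$ with $\{a,\ldots,f\}=\{1,\ldots,6\}$. It contains $L_{12}$ times the pencil of conics through $p_3,p_4,p_5,p_6$, and $L_{13}$ times the pencil of conics through $p_2,p_4,p_5,p_6$. These two spaces meet in zero, since $p_4,p_5,p_6$ are not collinear. So the image is the whole four-dimensional space of cubics through the six points.

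On the other hand, view $\cW^\vee\to U\otimes U'\otimes\OO$ as a $3\times4$ matrix of linear forms on $\PP(U)$. Over each point of $\PP^1$ it drops rank exactly on the projection of the fibre, which is finite. By the Hilbert--Burch theorem its maximal minors are linearly independent. So they define a subbundle
\[
\cW(-n)\cong\textstyle\bigwedge^3\cW^\vee\subset\Sym^3U\otimes\OO,
\]
whose general fibre is again the space of cubics through the six points. Hence $\rho$ induces a generically surjective map $G_{(3,3)}^\vee/\OO(3n)\to\cW(2n)$. Both bundles have rank $4$ and degree $9n$, so it is an isomorphism.

Finally, $\cW$ is globally generated of degree $n$, so its summands have degree at most $n$. Thus $\operatorname{Ext}^1(\cW(2n),\OO(3n))=0$ and the extension splits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
Write $g=6n-5$ with $n\geq2$, and take $\cQ=\OO(n-1)\oplus\OO(1)\oplus\OO^3$. Generating each of the first two summands by two sections gives a sequence as in Proposition~\ref{prop:sextic} with $\cW=\OO(n-1)\oplus\OO(1)\oplus\OO^2$. Generating their sum by three sections gives one with $\cW=\OO(n)\oplus\OO^3$. The two resulting covers have the same $\EE$ and $\NN_i$, but different $G_{(3,3)}^\vee$.
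\end{proof}

\begin{remark}
For $g=7$ both covers have scrollar invariants $2,2,2,3,3$ and syzygy bundles $\OO(4)^9$, $\OO(6)^{16}$, $\OO(8)^9$. Their exotic invariants are $6,7,7,8,8$ and $6,6,8,8,8$.
\end{remark}

\end{document}
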